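\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[equation]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title[Planarity beyond the Andrews--Baker constant]{Planarity for pinched mean curvature flow beyond the Andrews--Baker constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the scale-invariant planarity estimate of Lee--Naff--Zhu for complete, uniformly $\frac5{3n}$-pinched mean curvature flows when $n=2$ or $n\ge6$, and with slightly smaller constants when $n=3,4,5$. The best previous constant was $\frac4{3n}$. No curvature bound, entropy bound or properness is assumed. It follows that ancient solutions with this pinching have codimension one. For $n=2$ the constant is optimal. For flows with flat normal bundle and $n\ge4$ we obtain the optimal constant $\frac2n$.
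\end{abstract}
\maketitle

\section{\textbf{Introduction}}

In this paper, we study how much curvature pinching is needed to force a solution of mean curvature flow (MCF) in higher codimension to behave like a hypersurface.

Let $n\ge2$ and $N>n+1$. By a MCF we mean a smooth family of immersions $F\colon M^n\times I\to\R^N$ of a connected manifold without boundary, with $\partial_tF=H$. It is \emph{complete} if every induced metric $g_t$ is complete. It is \emph{uniformly $c$-pinched} if, for some $\epsilon_0>0$,
\[
|A|^2\le(c-\epsilon_0)|H|^2\qquad\text{on }M\times I.
\]
Where $H\ne0$, we put $\nu=H/|H|$ and $\hat A=A-\ip{A,\nu}\nu$.

Andrews--Baker \cite{AB} showed that $|A|^2<c|H|^2$ is preserved along closed flows when $c\le\frac4{3n}$. Naff \cite{Na22} proved the planarity estimate $|\hat A|^2\le C|H|^{2-\sigma}$ for closed flows with the constant $c_n=\min\{\frac4{3n},\frac{3(n+1)}{2n(n+2)}\}$. Lee--Naff--Zhu \cite{LNZ} made this estimate scale-invariant for complete flows of bounded curvature. They also showed that uniformly $c_n$-pinched ancient solutions with finite entropy and polynomial curvature growth have codimension one. They asked for the largest constant with this property, and whether the curvature assumptions can be removed \cite[Section 5]{LNZ}.

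Since then, Lynch \cite{Ly} has reached $\frac4{3n}$ for closed flows in dimensions five and six, and Impera--Rimoldi--Ruatta \cite{IRR1,IRR2} have done so for solitons. Cheng \cite{Che} localized the estimate of \cite{LNZ}. Ruatta \cite{Ru} proved a local estimate up to $\frac4{3n}$ for $n\ge5$, and classified the uniformly $\frac4{3n}$-pinched ancient solutions that are proper in space-time. In another direction, Chow \cite{Cho} proved planarity in certain tensorial curvature cones for $n\ge10$. To our knowledge, no scalar pinching constant above $\frac4{3n}$ was known to imply planarity.

\subsection{Planarity estimate for complete flows}
Set
\[
\gamma_n:=\begin{cases}
\frac5{3n}&\text{if }n=2\text{ or }n\ge6,\\[2pt]
\frac8{15}&\text{if }n=3,\\[2pt]
\frac{4(\sqrt2-1)}{n}&\text{if }n=4,5.
\end{cases}
\]
Thus $\gamma_n\ge\frac8{5n}>\frac4{3n}$ for every $n$.

\begin{thm}\label{thm:main}
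Let $F\colon M^n\times[0,T]\to\R^N$ be a complete MCF with $|A|^2\le(\gamma_n-\epsilon_0)|H|^2$ on $M\times[0,T]$, where $\epsilon_0>0$. Then there are constants $C,\sigma>0$ such that
\begin{equation}\label{eq:main}
|\hat A|^2\le C\,\frac{|H|^{2-\sigma}}{t^{\sigma/2}}
\end{equation}
wherever $t>0$ and $H\neq0$. The constants depend only on $n$ and $\epsilon_0$, except that $C$ may also depend on $N$ when $n=2$. If $n\ge3$, then either the flow is a static plane or $|H|>0$ on $M\times(0,T]$.
\end{thm}

Some comments are in order.
\begin{itemize}
\item Completeness is the only assumption at infinity. It is weaker than space-time properness. On the other hand, the estimates of \cite{Che,Ru} are local and the exponent in \cite{Ru} is explicit, while ours is not.
\item As in \cite{LNZ}, the pinching is assumed on the whole time interval. We do not claim that it is preserved when the constant exceeds $\frac4{3n}$.
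\item A minimal submanifold of the unit sphere, with squared second fundamental form $S$, generates a flow with $|A|^2=\frac{n+S}{n^2}|H|^2$. So $\frac5{3n}$ corresponds to the gap constant $S=\frac{2n}3$ of Li--Li \cite{LL}.
\end{itemize}

\begin{cor}\label{cor:ancient}
A complete, uniformly $\gamma_n$-pinched ancient MCF lies in a fixed affine subspace of dimension $n+1$.
\end{cor}

This applies in particular to complete shrinkers and translators. The class contains the cylinders $\mathbb S^{n-k}\times\R^k$ with $k<2n/5$ when $n\ge6$, compared with $k<n/4$ before. If the flow also has finite entropy and polynomial curvature growth, it is convex by \cite[Theorem 1.3]{LNZ}.

We now outline the proof for $n\ge3$. We do not use the evolution equation of $|\hat A|^2$. Instead we regard $c|H|^2-|A|^2$ as the trace of a symmetric form on the normal bundle, and compare its least eigenvalue with its trace. The gradient terms then have the right sign for every $c\le\frac3{n+2}$, and we are free to take $c$ larger than the pinching constant. The reaction terms are controlled by a commutator inequality of Lu \cite{Lu}, who used the eigenvalues of the Gram matrix of $A$ to study minimal submanifolds of spheres. The passage from a decaying ratio to a scale-invariant bound follows \cite{BHS,LNZ}. To work without curvature bounds, we weight the distance function by a supersolution. This device is familiar from stable minimal surfaces \cite{FC}.

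\subsection{Optimal constants}
For surfaces we answer the question of \cite{LNZ} on the largest constant.

\begin{thm}\label{thm:surf}
Let $n=2$, and suppose that either $c<\frac56$, or $N=4$ and $c<1$. A complete ancient MCF in $\R^N$ with $|A|^2\le c|H|^2$ is a static plane or a shrinking round sphere. Moreover, \eqref{eq:main} holds for complete flows on $[0,T]$ with this pinching, with constants depending only on $c$ and $N$.
\end{thm}

Both thresholds are optimal. The shrinking Veronese surface in $\R^5$ has $|A|^2=\frac56|H|^2$, and the shrinking Clifford torus in $\R^4$ has $|A|^2=|H|^2$. For closed surfaces, rigidity was known for $c<\frac23$ \cite{LN21}; see also \cite{BN} for pinching that involves the normal curvature. The key step is that, on a shrinker, $\hat A$ satisfies a homogeneous Cauchy--Riemann system. We exploit this in the spirit of Hopf's theorem on spheres of constant mean curvature (compare \cite{ASZ}).

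\begin{thm}\label{thm:flat}
Let $n\ge4$. For flows whose normal bundle is flat at all times, Theorem~\ref{thm:main} and Corollary~\ref{cor:ancient} hold with $\frac2n$ in place of $\gamma_n$.
\end{thm}

This is optimal too, since the shrinking products $\mathbb S^k(\sqrt{-2kt})\times\mathbb S^{n-k}(\sqrt{-2(n-k)t})$ have flat normal bundle and $|A|^2=\frac2n|H|^2$. For general flows with $n\ge3$ we do not determine the optimal constant. It lies in $[\gamma_n,\frac2n]$.

Section~\ref{sec:plan} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:ancient} for $n\ge3$, together with Theorem~\ref{thm:flat}. Section~\ref{sec:surf} proves Theorem~\ref{thm:surf}, which contains the case $n=2$ of the first two results. Section~\ref{sec:ques} records open questions, and Appendix~\ref{app} contains the algebraic estimates.

\section{\textbf{Planarity estimate}}\label{sec:plan}

\textit{On notation:} We write $\nabla$ for the connections induced on tangent and normal tensors, and $\nabla_t$ for the metric connection in the time direction used in \cite{AB}. For a normal vector $\xi$, we view $A_\xi=\ip{A,\xi}$ as a symmetric matrix, with the Hilbert--Schmidt norm. Greek indices refer to an orthonormal normal frame. Symmetric forms on the normal space are identified with endomorphisms.

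\subsection{The pinching tensor}
Call a pair $(a,s_0)$ \emph{admissible} if $0<s_0<a<\frac{2(n-1)}{n+2}$ and one of the following holds:
\begin{enumerate}
\item[(i)] $a=\frac{11}9$ and $s_0<\frac23$;
\item[(ii)] $a\le1$, \ $(1-a)s_0\le a(a-s_0)$, and $8(1-s_0)(a-s_0)>(3s_0-1)_+^2$;
\item[(iii)] $a\le1$, and the flow has flat normal bundle.
\end{enumerate}
We will prove the following.

\begin{prop}\label{prop:main}
Let $(a,s_0)$ be admissible, and let $F$ be a complete MCF on $[0,T]$ with $|A|^2\le\frac{1+s_0}n|H|^2$. Then either $F$ is a static plane, or $|H|>0$ and \eqref{eq:main} holds on $M\times(0,T]$, with constants depending only on $n,a,s_0$.
\end{prop}

Put $c_0=\frac{1+a}n$, so that $c_0<\frac3{n+2}$. On the normal bundle define
\[
\cA(\xi,\zeta)=\ip{A_\xi,A_\zeta},\qquad
\cR(\xi,\zeta)=\sum_\beta\ip{[A_\beta,A_\xi],[A_\beta,A_\zeta]},\qquad
\cP=c_0\,H\otimes H-\cA.
\]
Let $f=\tr\cP=c_0|H|^2-|A|^2$, and let $\theta$ be the largest eigenvalue of $-\cP$. The pinching gives
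\[
\tfrac{a-s_0}n|H|^2\le f\le|H|^2,\qquad \theta\le|A|^2\le Cf.
\]
If $\xi\perp H$ is a unit normal vector, then $|A_\xi|^2=-\cP(\xi,\xi)\le\theta$. Since $\hat A$ takes values in a subspace of dimension at most $n(n+1)/2$,
\begin{equation}\label{eq:Ahat}
|\hat A|^2\le\tfrac{n(n+1)}2\,\theta.
\end{equation}

\begin{lemma}\label{lem:evol}
We have
\[
(\nabla_t-\Delta)\cP=\cA\cP+\cP\cA-2\cR+2\cD,
\]
where $\cD\ge0$ and $\tr\cD\ge\big(1-\frac{n+2}3c_0\big)|\nabla A|^2$.
\end{lemma}

\begin{proof}
By \cite[(25)--(26)]{AB},
\[
(\nabla_t-\Delta)A_\alpha=\sum_\beta\big(\cA_{\alpha\beta}A_\beta+[A_\beta,[A_\beta,A_\alpha]]\big),\qquad(\nabla_t-\Delta)H=\cA H.
\]
The product rule gives the formula, with $\cD(\xi,\xi)=|\ip{\nabla A,\xi}|^2-c_0|\ip{\nabla H,\xi}|^2$. By the Codazzi equations, $\ip{\nabla A,\xi}$ is a totally symmetric $3$-tensor with trace $\ip{\nabla H,\xi}$. Hence $|\ip{\nabla H,\xi}|^2\le\frac{n+2}3|\ip{\nabla A,\xi}|^2$ by Huisken's inequality \cite{H84}.
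\end{proof}

Where $H\ne0$, define $\cF$ as follows. Where also $\theta>0$, let $\xi$ be a unit eigenvector of $-\cP$ for $\theta$ and define $\cG$:
\[
\cF=\frac{\tr(\cA\cP)-\tr\cR}{f},\qquad\cG=\cA(\xi,\xi)+\frac{\cR(\xi,\xi)}{\theta}.
\]
The next lemma is pointwise linear algebra, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:alg}
Under the hypotheses of Proposition~\ref{prop:main}, there is $\delta=\delta(n,a,s_0)>0$ such that, wherever $H\neq0$,
\[
|A|^2+\delta|H|^2\le2\cF\le\delta^{-1}|H|^2,\qquad\text{and}\qquad\cF-\cG\ge\delta|H|^2\quad\text{if }\theta>0.
\]
\end{lemma}

Taking the trace in Lemma~\ref{lem:evol} and decreasing $\delta$, we obtain
\begin{equation}\label{eq:f}
\heat f\ge2\cF f+\delta|\nabla A|^2\ge|A|^2f+\delta f^2+\delta|\nabla A|^2.
\end{equation}
The inequality between the outer terms also holds where $H=0$, because $A=0$ there.

At a point where $\theta>0$, extend $\xi$ by parallel transport, first in time and then along radial geodesics. Then $\tilde\theta=-\cP(\xi,\xi)$ is smooth and $\tilde\theta\le\theta$. At the given point, $\tilde\theta=\theta$ and $\nabla\xi$, $\Delta\xi$, $\nabla_t\xi$ vanish, so
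\begin{equation}\label{eq:theta}
\heat\tilde\theta\le2\cG\,\theta.
\end{equation}

\subsection{An exhaustion function}
The following lemma replaces the bounded curvature assumption. Its constants may depend on the flow.

\begin{lemma}\label{lem:exh}
Let $F$ be a complete MCF on $[0,T]$. Suppose that a smooth function $\phi\ge1$ satisfies $\heat\phi\ge|A|^2\phi-C_1$ for some constant $C_1\ge0$. Then there is a continuous proper function $\Lambda\colon M\times[0,T]\to[1,\infty)$ with the following property. Near each point there is a smooth $\bar\Lambda\ge\Lambda$ such that $\bar\Lambda=\Lambda$ and $\heat\bar\Lambda\ge0$ at that point.
\end{lemma}

\begin{proof}
Fix $x_0\in M$, and let $\rho(x,t)$ be the distance from $x_0$ to $x$ in the complete metric $\phi^2g_t$. For any $t_0$ and $R$, the ball $\{\rho(\cdot,t_0)\le2R\}$ is compact, and the metrics converge uniformly on it as $t\to t_0$. It therefore contains $\{\rho(\cdot,t)\le R\}$ for $t$ near $t_0$. It follows that $\rho$ is continuous and proper. In the same way, $\mathcal K=\{(x,t):d_{g_t}(x_0,x)\le1\}$ is compact. Put $R=1+\max_{\mathcal K}\rho$.

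Suppose $\rho(x,t)\ge R$. Let $\gamma\colon[0,L]\to M$ realize $\rho(x,t)$, parametrized by $g_t$-arclength $l$. Then $1\le L\le\rho(x,t)$. Let $\chi(l)=\min\{l,1\}$. For small $V\in T_xM$, let $V(l)$ be its $g_t$-parallel extension along $\gamma$, and put $\gamma_V(l)=\exp^{g_t}_{\gamma(l)}(\chi(l)V(l))$. Define
\[
\bar\rho(\exp^{g_t}_xV,t')=\int_0^L\phi(\gamma_V(l),t')\,|\gamma_V'(l)|_{g_{t'}}\,dl.
\]
This is a smooth function with $\bar\rho\ge\rho$ and equality at $(x,t)$. In particular, $|\nabla\bar\rho|\le\phi$ at $(x,t)$. Differentiating the integrand twice in $V$, or once in $t'$, gives at $(x,t)$
\begin{align*}
\Delta\bar\rho&=\int_0^L\Big(\chi^2\big(\Delta\phi-\phi\operatorname{Ric}(\gamma',\gamma')\big)+2\chi\chi'\ip{\nabla\phi,\gamma'}+(n-1)\chi'^2\phi\Big)dl,\\
\partial_t\bar\rho&=\int_0^L\Big(\partial_t\phi-\phi\,\ip{H,A(\gamma',\gamma')}\Big)dl.
\end{align*}
The contribution of $l\in[0,1]$ is bounded, since this part of $\gamma$ stays in $\mathcal K$. The Gauss equation reads $\operatorname{Ric}(\gamma',\gamma')=\ip{H,A(\gamma',\gamma')}-|A(\gamma',\cdot)|^2$. Hence
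\[
\heat\bar\rho\ge-C+\int_1^L\big(\heat\phi-|A(\gamma',\cdot)|^2\phi\big)\,dl\ge-C-C_1\rho.
\]

Choose a smooth function $\omega$ with $0\le\omega'\le1$, equal to $R+1$ on $[0,R]$ and to the identity on $[R+2,\infty)$. As $\phi$ is bounded on the compact set $\{\rho\le R+2\}$, we get $\heat\omega(\bar\rho)\ge-C_2\,\omega(\rho)$ at $(x,t)$, for some constant $C_2\ge0$. Where $\rho<R$, the function $\omega(\rho)$ is locally constant. So $\Lambda=e^{C_2t}\omega(\rho)$ has the required properties.
\end{proof}

\subsection{Pointwise estimate}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By \eqref{eq:f}, the function $\phi=1+f$ satisfies
\[
\heat\phi-|A|^2\phi\ge\delta f^2-Cf\ge-C_1.
\]
Let $\Lambda$ be given by Lemma~\ref{lem:exh}.

\emph{Step 1: the dichotomy.} Suppose $H$ vanishes at some point at a time $t_0>0$. By \eqref{eq:f} and the strong maximum principle, $f=0$ on $M\times[0,t_0]$. We show that the flow remains flat.

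Fix $\varepsilon>0$ and let $u=|H|-\varepsilon f$. Since $f$ is comparable to $|H|^2$, the function $u$ is bounded above, and $|A|^2<\lambda$ on $\{u>0\}$ for some constant $\lambda=\lambda(\varepsilon)$. On this set $\heat|H|\le|A|^2|H|$, so $\heat u\le|A|^2u$ by \eqref{eq:f}. Let $\varepsilon'>0$. If $e^{-\lambda t}u-\varepsilon'\Lambda$ were positive somewhere on $M\times[t_0,T]$, it would attain a positive maximum at a time later than $t_0$. At that point
\[
0\le\heat(e^{-\lambda t}u-\varepsilon'\bar\Lambda)\le(|A|^2-\lambda)e^{-\lambda t}u<0,
\]
which is absurd. Letting $\varepsilon'\to0$ gives $|H|\le\varepsilon f$, and letting $\varepsilon\to0$ gives $H\equiv0$. So the flow is a static plane. From now on we assume $f>0$ for $t>0$.

\emph{Step 2: a subsolution.} Let $W=\theta^\ell f^{1-\ell}$ with $\ell\ge2$. At a point where $\theta>0$, let $\tilde W=\tilde\theta^\ell f^{1-\ell}$, which touches $W$ from below. The function $(\theta,f)\mapsto\theta^\ell f^{1-\ell}$ is convex, increasing in $\theta$ and decreasing in $f$. So \eqref{eq:f} and \eqref{eq:theta} give, at that point,
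\[
\heat\tilde W\le2W\big(\cF-\ell(\cF-\cG)\big).
\]
By Lemma~\ref{lem:alg}, we can fix $\ell=\ell(n,a,s_0)$ so that the right side is at most $-|H|^2W$. Also $W\le C_0|H|^2$ with $C_0=C_0(n,a,s_0)$. Therefore
\begin{equation}\label{eq:W}
\heat\tilde W\le-W^2/C_0.
\end{equation}

\emph{Step 3: comparison.} We have $|\nabla f|^2\le Cf|\nabla A|^2$. By \eqref{eq:f}, for small $\kappa>0$,
\[
\heat f^{1+\kappa}=(1+\kappa)f^\kappa\big(\heat f-\kappa|\nabla f|^2/f\big)\ge0.
\]
For $\varepsilon>0$, consider on $M\times(0,T]$ the function
\[
G=W-\frac{C_0}t-\varepsilon\big(f^{1+\kappa}+\Lambda\big).
\]
Since $W\le Cf$, the function $W-\varepsilon f^{1+\kappa}$ is bounded above. Hence $\{G\ge0\}$ is a compact subset of $M\times(0,T]$.

Suppose $G$ has a positive maximum. At that point $W>C_0/t$, so $\theta>0$. Replacing $W$ by $\tilde W$ and $\Lambda$ by $\bar\Lambda$ gives a smooth function with a local maximum at the same point. By \eqref{eq:W}, we get $0\le-W^2/C_0+C_0/t^2<0$, a contradiction.

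Thus $G\le0$, and letting $\varepsilon\to0$ gives $W\le C_0/t$. This says $\theta\le(C_0/t)^{1/\ell}f^{1-1/\ell}$. With \eqref{eq:Ahat}, we obtain \eqref{eq:main} for $\sigma=2/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge3$]
We may assume that $\epsilon_0$ is small. Put $s_0=n(\gamma_n-\epsilon_0)-1$. It suffices to find $a$ such that $(a,s_0)$ is admissible.
\begin{itemize}
\item If $n\ge6$, then $s_0<\frac23$ and $\frac{11}9<\frac54\le\frac{2(n-1)}{n+2}$. So (i) applies.
\item If $n=4,5$, then $s_0<4\sqrt2-5$, and so $8(1-s_0)^2>(3s_0-1)_+^2$. Thus (ii) applies with $a$ slightly smaller than $1$.
\item If $n=3$, then $s_0<\frac35$. At $(a,s)=(\frac45,\frac35)$ we have $8(1-s)(a-s)=(3s-1)^2$ and $(1-a)s<a(a-s)$. Thus (ii) applies with $a$ slightly smaller than $\frac45$.\qedhere
\end{itemize}
\end{proof}

\subsection{Ancient solutions}

\begin{proof}[Proof of Corollary~\ref{cor:ancient} for $n\ge3$]
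Suppose the flow is not a static plane. Apply Theorem~\ref{thm:main} on $[t_1,t_2]$ and let $t_1\to-\infty$. We find $|H|>0$ and $\hat A=0$ everywhere.

The rest is the standard argument of \cite[Proposition 2.5]{Na22}; see also \cite[Section 2]{Cho}. Write $A=h\nu$. The Codazzi equations give $h_{ij}\nabla_k\nu=h_{ik}\nabla_j\nu$. Since $|h|^2<|H|^2$, the rank of $h$ is at least two, and so $\nabla\nu=0$. Then $\nabla_tH=\Delta H+\cA H$ is parallel to $\nu$, so $\nabla_t\nu=0$. Consequently the subspace $dF(TM)\oplus\R\nu$ of $\R^N$ is constant in space and time. It contains every first derivative of $F$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Take $\epsilon_0$ small, $s_0=1-n\epsilon_0$ and $a\in(s_0,1)$. Since $\frac{2(n-1)}{n+2}\ge1$, this pair is admissible by (iii). Proposition~\ref{prop:main} gives the estimate, and the preceding proof gives the statement on ancient solutions.
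\end{proof}

\section{\textbf{The optimal constant for surfaces}}\label{sec:surf}

\textit{On notation:} Here $n=2$, and $c$ is as in Theorem~\ref{thm:surf}. We say \emph{pinched} to mean $|A|^2\le c|H|^2$. The Gauss curvature then satisfies
\begin{equation}\label{eq:K}
2K=|H|^2-|A|^2\ge(1-c)|H|^2.
\end{equation}
We extend $\ip{\cdot,\cdot}$ complex bilinearly, and write $|V|^2=\ip{V,\bar V}$.

\subsection{Shrinkers}

\begin{prop}\label{prop:shrinker}
A closed, connected, pinched surface $F\colon\Sigma\to\R^N$ with $H=-F^\perp$ is a round sphere.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is oriented. Let $X=F^\top$. Differentiating $F=X-H$ gives
\begin{equation}\label{eq:shr}
\nabla H=A(X,\cdot),\qquad\nabla X=g-\ip{A,H}.
\end{equation}
In particular $|\nabla H|\le C|H|$. As $H\not\equiv0$, the function $w=|H|$ is positive everywhere. Let $E$ be the orthogonal complement of $\nu$ in the normal bundle.

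\emph{Step 1: a first order system.} For an oriented orthonormal frame, put $Z=e_1-ie_2$, $D=\nabla_Z$ and $\bar D=\nabla_{\bar Z}$. Define $z,\psi\in\mathbb C$ and $\Xi\in E\otimes\mathbb C$ by
\[
z=\ip{X,Z},\qquad\tfrac12A(Z,Z)=w(\psi\nu+\Xi).
\]
Under $Z\mapsto e^{i\vartheta}Z$, the quantities $z,\psi,\Xi$ have weights $1,2,2$. We differentiate them covariantly as tensors, using the connection of $E$ for $\Xi$. If a scalar $\alpha$ has weight $1$, then $\int\bar D\alpha=0$ by Stokes' theorem. If it has weight $-1$, then $\int D\alpha=0$.

Note that $A(Z,\bar Z)=H$. With $q=|\psi|^2+|\Xi|^2$, we have
\[
|A|^2=(\tfrac12+2q)w^2,\qquad4K=(1-4q)w^2.
\]
So $c<\frac56$ gives $q<\frac16$, and $c<1$ gives $q<\frac14$. Since $X=\frac12(\bar zZ+z\bar Z)$, equation \eqref{eq:shr} becomes
\[
Dw=w(\tfrac12z+\psi\bar z),\qquad D\nu=\bar z\,\Xi,\qquad Dz=-2w^2\psi.
\]
The Codazzi equation says that $2\bar D\big(w(\psi\nu+\Xi)\big)=DH$ in the normal bundle. Its components along $\nu$ and $E$ are
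\begin{equation}\label{eq:CR}
\bar D\psi=\big(\tfrac14+|\Xi|^2-|\psi|^2\big)z,\qquad\bar D\Xi=-z\big(\bar\psi\,\Xi+\psi\,\bar\Xi\big).
\end{equation}
Integrating $D(\bar\psi z)$, we find
\begin{equation}\label{eq:I1}
\int_\Sigma\big(\tfrac14+|\Xi|^2-|\psi|^2\big)|z|^2-2w^2|\psi|^2=0.
\end{equation}

We also need the curvature of $E$. This is a subbundle of the trivial bundle $\R^N$, with complement spanned by $e_1,e_2,\nu$. Hence
\[
R^E(U,V)\zeta=\sum_{e\in\{e_1,e_2,\nu\}}\ip{\partial_Ve,\zeta}(\partial_Ue)^E-\ip{\partial_Ue,\zeta}(\partial_Ve)^E.
\]
Using $\hat A(Z,Z)=2w\Xi$, $\hat A(Z,\bar Z)=0$ and $D\nu=\bar z\Xi$, we get
\[
R^E(\bar Z,Z)\zeta=(2w^2+|z|^2)\big(\ip{\Xi,\zeta}\bar\Xi-\ip{\bar\Xi,\zeta}\Xi\big).
\]
On the tangent bundle, $R(\bar Z,Z)Z=-2KZ$. Therefore
\begin{equation}\label{eq:comm}
(\bar DD-D\bar D)\Xi=4K\,\Xi+(2w^2+|z|^2)\big(\ip{\Xi,\Xi}\bar\Xi-|\Xi|^2\Xi\big).
\end{equation}

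\emph{Step 2: a plurisubharmonic weight.} On the fibres of $E\otimes\mathbb C$, define for $\delta\ge0$
\[
\Psi(\Xi)=|\Xi|^4-\tfrac12|\ip{\Xi,\Xi}|^2,\qquad\varphi_\delta=\tfrac12\log(\delta+\Psi).
\]
Let $\partial\varphi_\delta$ be the holomorphic differential along the fibre, and let $\mathcal L_\delta(V)=\partial\bar\partial\varphi_\delta(V,\bar V)$ be the Levi form.

To compute these at $\Xi\neq0$, we enlarge $\R^N$ if necessary, so that $E$ has rank at least two. Choose orthonormal $n_1,n_2\in E$ whose complex span $\Pi$ contains $\Xi$. Use coordinates $(\xi_1,\xi_2)$ on $\Pi$ with respect to the basis $(n_1\pm in_2)/\sqrt2$. On $\Pi$ we have
\[
\ip{\Xi,\Xi}=2\xi_1\xi_2,\qquad\bar\Xi=(\bar\xi_2,\bar\xi_1),\qquad\Psi=|\xi_1^2|^2+|\xi_2^2|^2.
\]
Thus $\varphi_\delta$ is plurisubharmonic on $\Pi$. For $\Xi'\in\Pi$ and $V\perp\Pi$,
\[
\Psi(\Xi'+V)=\Psi(\Xi')+2|\Xi'|^2|V|^2-\operatorname{Re}\big(\overline{\ip{\Xi',\Xi'}}\ip{V,V}\big)+O(|V|^4).
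\]
So the Levi form has no mixed terms, and equals $|\Xi|^2|V|^2/(\delta+\Psi)$ on $\Pi^\perp$. Hence
\[
0\le\mathcal L_\delta(V)\le C|V|^2/|\Xi|^2,
\]
with $C$ independent of $\delta$. At $\Xi=0$ we have $\mathcal L_\delta=0$ for $\delta>0$.

Put
\[
k=\frac{(|\xi_1|^2-|\xi_2|^2)^2}{\Psi}=\frac{|\Xi|^4-|\ip{\Xi,\Xi}|^2}{\Psi}\in[0,1],\qquad\text{so that}\quad1-k=\frac{2|\xi_1\xi_2|^2}{\Psi}.
\]
For $V\in\Pi$,
\[
\partial\varphi_\delta(V)=\frac{|\xi_1|^2\bar\xi_1V_1+|\xi_2|^2\bar\xi_2V_2}{\delta+\Psi},\qquad
\mathcal L_0(V)=\frac{2|\xi_1\xi_2|^2\,|\xi_1V_2-\xi_2V_1|^2}{\Psi^2}.
\]
Also $\ip{\Xi,\Xi}\bar\Xi-|\Xi|^2\Xi=(|\xi_2|^2-|\xi_1|^2)(\xi_1,-\xi_2)$. Inserting \eqref{eq:comm} and \eqref{eq:CR} gives
\begin{align}
\partial\varphi_\delta\big((\bar DD-D\bar D)\Xi\big)&=\frac{\Psi}{\delta+\Psi}\Big(4K-k|\Xi|^2(2w^2+|z|^2)\Big),\label{eq:a}\\
\mathcal L_0(\bar D\Xi)&=k(1-k)|\psi|^2|z|^2.\label{eq:b}
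\end{align}

\emph{Step 3: integration.} Suppose $\Xi\not\equiv0$. A shrinker is minimal for a real analytic metric, so it is real analytic. Thus the zero set of $\Xi$ has measure zero. The function $\varphi_\delta$ is invariant under unit complex scalars and under real orthogonal maps of $E$. So, for $\delta>0$, the covariant chain rule gives
\[
\bar D\big(\partial\varphi_\delta(D\Xi)\big)-D\big(\partial\varphi_\delta(\bar D\Xi)\big)=\mathcal L_\delta(D\Xi)-\mathcal L_\delta(\bar D\Xi)+\partial\varphi_\delta\big((\bar DD-D\bar D)\Xi\big).
\]
The left side integrates to zero. We discard $\mathcal L_\delta(D\Xi)\ge0$ and let $\delta\to0$. Dominated convergence applies, because $|\bar D\Xi|\le C|\Xi|$ by \eqref{eq:CR}. Using \eqref{eq:a} and \eqref{eq:b}, we obtain
\begin{equation}\label{eq:I2}
\int_\Sigma(1-4q)w^2-k|\Xi|^2(2w^2+|z|^2)-k(1-k)|\psi|^2|z|^2\le0.
\end{equation}

If $N=4$, then $\Xi$ is a complex multiple of a real vector, so $k=0$. Then \eqref{eq:I2} contradicts $q<\frac14$. If $c<\frac56$, we add \eqref{eq:I1} to \eqref{eq:I2} and use $k\le1$ and $k(1-k)\le\frac14$. This gives
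\[
\int_\Sigma(1-6q)w^2+\big(\tfrac14-\tfrac54|\psi|^2\big)|z|^2\le0,
\]
which contradicts $|\psi|^2\le q<\frac16$.

Hence $\Xi\equiv0$. Then $\hat A=0$ and $\nabla\nu=0$, so $T\Sigma\oplus\R\nu$ is a fixed three-dimensional subspace. It contains $F=X-H$. Finally, a closed shrinker in $\R^3$ with nowhere vanishing mean curvature is a round sphere, by Huisken \cite{H90}.
\end{proof}

\subsection{From shrinkers to flows}

\begin{lemma}\label{lem:cpt}
A complete connected pinched surface $\Sigma$ is flat or compact. If it is compact, then $4\pi\le\int_\Sigma|H|^2\le\frac{8\pi}{1-c}$.
\end{lemma}

\begin{proof}
Suppose $\Sigma$ is noncompact; we may assume it is oriented. Since $K\ge0$, the Cohn-Vossen inequality gives $\int K\le2\pi$. So $\int|A|^2<\infty$ by \eqref{eq:K}. For such surfaces, M\"uller--\v Sver\'ak \cite[Section 4.2]{MS} proved that $\int K=2\pi(\chi(\Sigma)-\sum_im_i)$, where $m_i\ge1$ are the multiplicities of the ends. As $\chi(\Sigma)\le1$, we get $\int K\le0$, and so $A\equiv0$.

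If $\Sigma$ is compact, then $K\not\equiv0$. So $\int K\in\{2\pi,4\pi\}$, and the bounds follow from \eqref{eq:K}.
\end{proof}

We use the following standard compactness. Along a sequence of closed flows, a bound on $|A|$ gives interior bounds on all its derivatives \cite{AB} and a lower bound on the injectivity radius. After translating base points to the origin, a subsequence therefore converges smoothly, in the pointed intrinsic sense, to a complete connected flow. Pinching passes to the limit. If the limit is compact, the convergence is global.

For a closed flow, write $m(t)=\max_{M}|H(\cdot,t)|^2$ and let $|M_t|$ be the area.

\begin{lemma}\label{lem:area}
There is $C=C(c,N)$ such that $m(t)|M_t|\le C$ for every closed pinched flow defined on $[t-2/m(t),t]$.
\end{lemma}

\begin{proof}
Call a time $t'$ \emph{good} if $m\le4m(t')$ on $[t'-1/m(t'),t']$. Suppose the bound failed along a sequence of flows at good times. Rescale so that $m=1$ at these times, and base the flows at maximum points of $|H|$. The final slice of a limit is not flat, so it is compact by Lemma~\ref{lem:cpt}. Then the areas are bounded, a contradiction.

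If $t$ is not good, move to a time in $[t-1/m(t),t]$ at which $m>4m(t)$, and repeat. The times stay in $[t-\frac4{3m(t)},t]$, where $m$ is bounded. So we reach a good time $t'\le t$ with $m(t')\ge m(t)$. Since also $|M_{t'}|\ge|M_t|$, the bound at $t'$ implies the bound at $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
If $M$ is noncompact, the flow is a static plane by Lemma~\ref{lem:cpt}. So let $M$ be closed.

\emph{Ancient solutions.} We may assume that the flow is defined on $(-\infty,0]$. Since $\frac d{dt}|M_t|=-\int|H|^2$, Lemma~\ref{lem:cpt} gives
\[
4\pi|t|\le|M_t|\le C(1+|t|).
\]
By Lemma~\ref{lem:area}, $m(t)\le C/|t|$. Integrating in time, $|F|\le C(1+\sqrt{|t|})$. Thus, for some $\lambda_j\to0$, the flows $\lambda_jF(\cdot,\lambda_j^{-2}t)$ converge smoothly on $(-\infty,0)$ to a pinched flow. The limit has bounded geometry and finite area at each time, so it is closed.

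The Gaussian area $\int_{M_t}(4\pi|t|)^{-1}e^{-|F|^2/4|t|}$ is monotone by \cite{H90}, and it stays bounded as $t\to-\infty$. Hence it is constant on the limit flow, and the monotonicity formula gives $H=F^\perp/2t$ there. By Proposition~\ref{prop:shrinker}, the limit is a shrinking round sphere.

It follows that, for each $c'\in(\frac12,\frac23)$, the inequality $|A|^2<c'|H|^2$ holds on $M$ at a sequence of times tending to $-\infty$. This inequality is preserved \cite{AB}, so it holds at all times. Letting $c'\to\frac12$ shows that every slice is totally umbilic, hence a round sphere.

\emph{The estimate.} We claim that there is $B=B(c,N)\ge1$ with the following property. If $t_1$ is the first time at which $t\,m(t)=B$, then $|A|^2<\frac35|H|^2$ at time $t_1$.

If not, take a counterexample for each $B=j$. Rescale it so that $m(t_1)=1$, shift $t_1$ to $0$, and base it at a maximum point of $|H|$. Then $m(t)\le j/(j+t)$ on $(-j,0]$. A subsequence converges to a complete pinched ancient solution that is not flat. By the first part it is a shrinking sphere, so the convergence is global. This contradicts the choice of the counterexamples and proves the claim.

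Estimate \eqref{eq:main} is trivial at times when $t\,m(t)\le4B$, since $|\hat A|\le|H|$. So we may assume that $t_1$ exists. From $\heat|H|^2\le2|H|^4$ we get $m\le2m(t_1)$ up to time $t_2=(1+\frac1{4B})t_1$. Thus $t\,m(t)\le4B$ for $t\le t_2$.

For $t\ge t_1$, the inequality $|A|^2<\frac35|H|^2$ persists by \cite{AB}. The pair $(a,s_0)=(\frac9{20},\frac15)$ is admissible by (ii). So Proposition~\ref{prop:main} on $[t_1,T]$ gives \eqref{eq:main} with $t-t_1$ in place of $t$. For $t\ge t_2$ we have $t-t_1\ge t/(1+4B)$, which completes the proof.
\end{proof}

\section{\textbf{Some open questions}}\label{sec:ques}

\begin{ques}
For $n\ge3$, does every complete, uniformly $\frac2n$-pinched ancient solution have codimension one?
\end{ques}

A positive answer would contain the sharp first gap theorem for minimal submanifolds of spheres, recently proved by Ge--Jia--Li \cite{GJL}. Our pointwise method cannot pass $\frac5{3n}$. To see this, take $\ip{A,\nu}$ umbilic, and let $\hat A$ be a Veronese tensor supported on a $2$-plane, with $|\hat A|^2=\frac2{3n}|H|^2$. The reaction terms then only rescale $A$, so no scale-invariant function of $A$ has a strictly negative reaction term there. For $n=3,4,5$, even the constant $\frac5{3n}$ remains open.

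\begin{ques}
Is every complete mean convex ancient solution in $\R^{n+1}$ with $|A|\le L|H|$ convex, with no assumption on entropy, curvature growth or properness?
\end{ques}

This is the part of the last question in \cite{LNZ} that we have not addressed.

\appendix
\section{The reaction terms}\label{app}

We use the following inequality of Lu \cite[Lemma 2]{Lu}. If $S$ is a symmetric matrix and the $C_\beta$ are mutually orthogonal symmetric matrices, then
\begin{equation}\label{eq:Lu}
\sum_\beta|[S,C_\beta]|^2\le|S|^2\Big(\sum_\beta|C_\beta|^2+\max_\beta|C_\beta|^2\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
By scaling, assume $|H|^2=n$, and put $\eta=H/\sqrt n$. Let $\cB(\xi,\zeta)=\ip{\mathring A_\xi,\mathring A_\zeta}$ be the Gram form of the traceless part of $A$, with eigenvalues $\beta_1\ge\beta_2\ge\dots\ge0$. Set
\[
s=\tr\cB\le s_0<1,\qquad r=s-\beta_1,\qquad Y=\cB(\eta,\eta)\le\beta_1.
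\]
Then
\[
\cA=\eta\otimes\eta+\cB,\qquad\cP=a\,\eta\otimes\eta-\cB,\qquad|A|^2=1+s,\qquad f=a-s.
\]
Since $-\cP$ is a nonpositive rank one perturbation of $\cB$, we have $\beta_2\le\theta\le\beta_1$. Commutators do not change when $A$ is replaced by $\mathring A$.

\emph{Bounds for $\cF$.} We have
\begin{equation}\label{eq:Fexact}
f\cF=a+(a-1)Y-|\cB|^2-\tr\cR.
\end{equation}
As $f\ge a-s_0$, this bounds $\cF$ from above. In an eigenbasis of $\cB$, \eqref{eq:Lu} gives $\cR_{11}\le\beta_1(s-\beta_1+r)$, and $\cR_{\alpha\alpha}\le\beta_\alpha(s-\beta_\alpha+\beta_1)$ for $\alpha\ge2$. Summing, $\tr\cR+|\cB|^2\le s^2+2\beta_1r$. Hence
\begin{equation}\label{eq:F}
f\cF\ge a+(a-1)Y-s^2-2\beta_1r.
\end{equation}

\emph{A bound for $\cG$.} Suppose $\theta>0$, and put $\tau=\ip{\eta,\xi}^2$. From $\cB\xi=\theta\xi+a\ip{\eta,\xi}\eta$ we get
\[
b:=\cB(\xi,\xi)=\theta+a\tau,\qquad\cA(\xi,\xi)=\theta+(1+a)\tau,
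\]
and
\begin{equation}\label{eq:schur}
0\le sb-|\cB\xi|^2=\theta(s-\theta)-a\tau(f+2\theta).
\end{equation}
For $\zeta\perp\xi$, let $C_\zeta=\mathring A_\zeta-b^{-1}\cB(\xi,\zeta)\mathring A_\xi$. Then $[\mathring A_\xi,C_\zeta]=[A_\xi,A_\zeta]$. Choose an orthonormal basis of $\xi^\perp$ for which the matrices $C_\zeta$ are mutually orthogonal. For each basis vector,
\[
b\,|C_\zeta|^2=\cB(\xi,\xi)\cB(\zeta,\zeta)-\cB(\xi,\zeta)^2\le\beta_1\beta_2,
\]
and these numbers add up to $sb-|\cB\xi|^2$. So \eqref{eq:Lu} gives $\cR(\xi,\xi)\le sb-|\cB\xi|^2+\beta_1\beta_2$. With \eqref{eq:schur}, this yields
\[
\cG\le s+\frac{\beta_1\beta_2}\theta+\tau\Big(1-a-\frac{af}\theta\Big).
\]
In cases (i) and (ii) the last term is nonpositive, because $\theta\le s$ and $(1-a)s\le af$. In those cases, therefore,
\begin{equation}\label{eq:G}
\cG\le s+\frac{\beta_1\beta_2}{\theta}.
\end{equation}

\emph{Case (i).} Since $2\beta_1r\le s^2/2$ and $s\le\frac23$, \eqref{eq:F} gives $f\cF\ge a-\frac32s^2\ge f$. So $2\cF-|A|^2\ge1-s_0$.

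Now let $\theta>0$. We first bound $Y$ from below. Let $\zeta$ be a unit eigenvector of $\cB$ for $\beta_1$, and let $J=\theta\,\mathrm{Id}+a\,\eta\otimes\eta$. Then $\beta_1\zeta\otimes\zeta\le\cB\le J$. Evaluating on $J^{-1}\zeta$ gives $\beta_1\ip{\zeta,J^{-1}\zeta}\le1$. Since $J^{-1}=\theta^{-1}\big(\mathrm{Id}-\frac a{a+\theta}\eta\otimes\eta\big)$, we obtain
\[
Y\ge\beta_1\ip{\eta,\zeta}^2\ge(\beta_1-\theta)\Big(1+\frac\theta a\Big).
\]
Write $\beta_1=\frac s2+d$, so that $r=\frac s2-d$ and $d\le\frac13$. Put $\mu=1-\frac32s>0$. By \eqref{eq:F} and \eqref{eq:G},
\[
f(\cF-\cG)\ge a\mu+\Gamma(\theta),\qquad
\Gamma(y):=\frac{fs}2+2d^2+(a-1)(\beta_1-y)\Big(1+\frac ya\Big)-\frac{f\beta_1\beta_2}y.
\]
We claim that $\Gamma(\theta)\ge-\mu/3$. This is clear if $\beta_2=0$. Otherwise $\Gamma$ is concave on $[\beta_2,\beta_1]$, and it suffices to check the endpoints. We have $\Gamma(\beta_1)\ge f(\frac s2-\beta_2)\ge0$. Next,
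\[
\Gamma(\beta_2)=2d^2-fd+(a-1)(\beta_1-\beta_2)\Big(1+\frac{\beta_2}a\Big),
\]
which is nonnegative if $d\le0$. Let $d>0$. The function $y\mapsto(\beta_1-y)(1+y/a)$ decreases for $y\ge0$, and $\beta_2\le r$. So
\begin{align*}
\Gamma(\beta_2)&\ge2d^2-fd+2d(a-1)\Big(1+\frac s{2a}-\frac da\Big)\\
&\ge d\Big(a-2+2s-\frac sa\Big)=d\Big(\frac1{99}-\frac{26}{33}\mu\Big)\ge-\frac\mu3,
\end{align*}
where we used $a=\frac{11}9$. This proves the claim, and $f(\cF-\cG)\ge\frac89(1-\frac32s_0)>0$.

\emph{Case (ii).} Here $a\le1$, so we may replace $Y$ by $\beta_1$ in \eqref{eq:F}. Rearranging,
\begin{equation}\label{eq:F2}
\cF\ge1+\beta_1-\frac{r(2\beta_1+s-1)}f.
\end{equation}
Now $r(2\beta_1+s-1)=r(3s-1-2r)\le\frac18(3s_0-1)_+^2$. Hence
\[
\cF\ge s+\beta_1+\delta',\qquad\delta':=1-s_0-\frac{(3s_0-1)_+^2}{8(a-s_0)}>0.
\]
If $\theta>0$, then \eqref{eq:G} and $\theta\ge\beta_2$ give $\cG\le s+\beta_1$, so $\cF-\cG\ge\delta'$. As for the remaining bound, if $2\beta_1\ge1-s$ then $2\cF\ge1+s+2\delta'$. Otherwise \eqref{eq:F2} gives $\cF\ge1$, and so $2\cF-|A|^2\ge1-s_0$.

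\emph{Case (iii).} By the Ricci equation, $\cR=0$. Since $Y\le s$ and $|\cB|^2\le s^2$, \eqref{eq:Fexact} gives $f\cF\ge f(1+s)$. Thus $2\cF-|A|^2\ge1$. If $\theta>0$, then \eqref{eq:schur} gives $\theta+2a\tau\le s$. So $\cG=\theta+(1+a)\tau\le s+1-a$, and $\cF-\cG\ge a$.
\end{proof}

\begin{thebibliography}{IRR2}
\bibitem[ASZ]{ASZ} H. Alencar, G. Silva Neto and D. Zhou, \emph{Hopf type theorem for self-shrinkers}, arXiv:2003.04846.
\bibitem[AB]{AB} B. Andrews and C. Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. 85 (2010), 357--395.
\bibitem[BN]{BN} C. Baker and H. T. Nguyen, \emph{Codimension two surfaces pinched by normal curvature evolving by mean curvature flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1599--1610.
\bibitem[BHS]{BHS} S. Brendle, G. Huisken and C. Sinestrari, \emph{Ancient solutions to the Ricci flow with pinched curvature}, Duke Math. J. 158 (2011), 537--551.
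\bibitem[Che]{Che} L. Cheng, \emph{Local convexity and planarity estimates for mean curvature flow}, arXiv:2610.21903.
\bibitem[Cho]{Cho} T.-K. A. Chow, \emph{Tensorial pinching by deforming curvature cones in higher codimension mean curvature flow}, arXiv:2610.25610.
\bibitem[FC]{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. 82 (1985), 121--132.
\bibitem[GJL]{GJL} J. Ge, K. Jia and F. Li, \emph{The sharp first gap for minimal submanifolds in spheres}, arXiv:2611.08126.
\bibitem[H84]{H84} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984), 237--266.
\bibitem[H90]{H90} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.
\bibitem[IRR1]{IRR1} D. Impera, M. Rimoldi and F. Ruatta, \emph{Classification of quadratically pinched self-shrinkers in higher codimension}, arXiv:2602.19681.
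\bibitem[IRR2]{IRR2} D. Impera, M. Rimoldi and F. Ruatta, \emph{Classification of quadratically pinched translators in higher codimension}, arXiv:2610.01713.
\bibitem[LNZ]{LNZ} T.-K. Lee, K. Naff and J. Zhu, \emph{Planarity and convexity for pinched ancient solutions of mean curvature flow}, arXiv:2504.17922.
\bibitem[LL]{LL} A.-M. Li and J. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. 58 (1992), 582--594.
\bibitem[Lu]{Lu} Z. Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. 261 (2011), 1284--1308.
\bibitem[Ly]{Ly} S. Lynch, \emph{The planarity estimate in dimensions five and six}, arXiv:2609.39330.
\bibitem[LN21]{LN21} S. Lynch and H. T. Nguyen, \emph{Pinched ancient solutions to the high codimension mean curvature flow}, Calc. Var. Partial Differential Equations 60 (2021).
\bibitem[M\v S]{MS} S. M\"uller and V. \v Sver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. 42 (1995), 229--258.
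\bibitem[Na22]{Na22} K. Naff, \emph{A planarity estimate for pinched solutions of mean curvature flow}, Duke Math. J. 171 (2022), 443--482.
\bibitem[Ru]{Ru} F. Ruatta, \emph{Planarity estimates and classification of ancient flows at the Andrews--Baker threshold}, arXiv:2610.39877.
\end{thebibliography}

\end{document}
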